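\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,fullpage}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\gf}{\mathbb{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\hT}{\widehat{T}}
\newcommand{\hL}{\widehat{L}}
\newcommand{\bW}{\overline{W}}
\newcommand{\bo}{\overline{\omega}}
\newcommand{\A}{\mathcal{A}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\pr}{pr}

\begin{document}
\begin{abstract}
Hamilton and Lazarev proved that, over a ring containing $\Q$, a minimal $C_\infty$-algebra whose cohomology is a Frobenius algebra has a symplectic (cyclic) model, unique up to symplectomorphism. We show that existence holds over every ring containing $1/2$, and that uniqueness holds there for connected, strictly unital algebras. Existence fails in characteristic two, and uniqueness fails in every positive characteristic if either connectivity or strict unitality is dropped. We then find the exact dimension in which the topological consequence of the theorem first breaks down. The mod $p$ cochain algebra of a simply-connected Poincar\'e duality space of dimension at most $2p+1$ has a symplectic minimal $A_\infty$-model, whereas for every $p$ some closed simply-connected manifold of dimension $2p+2$ has none. It follows that Miller's formality theorem is true in all odd characteristics and false in characteristic two.
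\end{abstract}
\title{Symplectic homotopy algebras in arbitrary characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}

A \emph{symplectic}, or cyclic, $\infty$-algebra is a strongly homotopy algebra all of whose operations are invariant with respect to a fixed inner product. These objects arose in Kontsevich's work on graph homology \cite{K}, and they express Poincar\'e duality at the level of cochains.

The main theorem of Hamilton and Lazarev \cite[Theorem 13.5]{HL1} says that a minimal $C_\infty$-structure on a unital Frobenius algebra is isomorphic to a symplectic one, that the latter is unique up to symplectomorphism, and that isomorphisms can be made symplectic by a homotopy. A strictly unital version for connected algebras is \cite[Theorem 5.10]{HL2}. The ground ring is required to contain $\Q$, which is used both in the Hodge decomposition of cyclic cohomology and in exponentiating vector fields. It is suggested in \cite{HL1} that the topological applications should have counterparts in positive characteristic.

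We obtain two groups of results. The first removes the rational numbers from the theorem (Theorem \ref{main}). A symplectic model exists over any ring containing $1/2$, and over any ring at all if the degree of the inner product is not divisible by four. It can be chosen strictly unital if the original algebra is, with no assumption of connectivity. For connected, strictly unital algebras over a ring containing $1/2$ we prove the uniqueness statement and the statement about morphisms as well. Examples show that existence fails in characteristic two, and that uniqueness in positive characteristic needs both connectivity and strict units.

The second group concerns spaces. Rationally, the theorem gives every Poincar\'e duality space a symplectic model. The mod $p$ cochains of a space need not form a $C_\infty$-algebra, but one can ask for a symplectic $A_\infty$-model. We prove that one exists for every $(r-1)$-connected Poincar\'e duality space, $r\geq2$, of dimension
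\[ n\leq 2p(r-1)+1 \]
(Theorem \ref{range}). For simply-connected spaces this is optimal at every prime: we construct a closed simply-connected smooth manifold of dimension $2p+2$ with no symplectic minimal model in characteristic $p$ (Theorem \ref{counter}). We do not know whether the bound is optimal for $r\geq3$, nor which dimensions above $2p+2$ contain counterexamples.

Our proof of existence adapts Stasheff's normal form for the top cell of a rational Poincar\'e duality space \cite{St}, \cite{Au}; the same method of successive approximation classifies Demushkin groups \cite{La}. The link between this normal form and cyclicity appears in \cite{VdB} and \cite[\S8]{MSZ}. In characteristic zero, Kontsevich and Soibelman \cite[Theorem 10.2.2]{KS} construct a symplectic $A_\infty$-model from a cyclic cohomology class. Theorem \ref{range} recovers their conclusion in a range of dimensions, and Theorem \ref{counter} shows that it fails beyond that range. Lambrechts and Stanley \cite{LS} construct strict Poincar\'e duality models in any characteristic, for strictly commutative algebras with simply-connected cohomology; see \cite{Ha} for their uniqueness. Anick's Lie models \cite{An} are available only up to dimension $p(r-1)$. Emprin \cite{E} extended Miller's formality theorem \cite{Mi} and its higher analogues to positive characteristic under invertibility assumptions, which in the case of formality exclude the primes $2$ and $3$. Finally, surfaces of genus at least two were recently shown to be nonformal over $\F_p$ \cite[Theorem 5.10, Remark 5.11]{X}. This is the non-simply-connected analogue of Theorem \ref{counter}. The obstruction which we use is modelled on the Hesselholt--Rains torsion class $\frac1p\omega^p$ studied by Schedler \cite{Sch}.

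Section \ref{sec_darboux} sets up symplectic structures without denominators. The main theorem is proved in section \ref{sec_main}, and section \ref{sec_examples} shows that its hypotheses are needed. Sections \ref{sec_spaces} and \ref{sec_counter} contain the two topological theorems. A lemma on traces is postponed to Appendix \ref{app}.

\subsection{Notation and conventions}

Let $\gf$ be a commutative ring and $V$ a graded free $\gf$-module of finite rank. Put $W:=\Sigma V^*$. We use lower degrees on $W$: a functional on $V^i$ has degree $i-1$. In the completed tensor algebra $\hT W$ we write $F^k$ for the closed span of the words of length at least $k$, and $[T,T]$ for the closed span of the graded commutators.

We denote by $\hL W\subset\hT W$ the closed span of the Lie monomials and of the squares of odd Lie monomials. The squares are redundant if $1/2\in\gf$. Since $[u^2,v]=[u,[u,v]]$ for odd $u$, the bracket of two elements of $\hL W$ lies in the closed span of the Lie monomials. By the Jacobi identity, every Lie monomial is an integer combination of monomials
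\begin{equation}\label{comb}
[y_1,[y_2,\ldots,[y_{k-1},y_k]\ldots]]
\end{equation}
in the same letters, where $y_k$ is any prescribed one of these letters.

A \emph{minimal $A_\infty$-structure} on $V$ is a continuous derivation $m=m_2+m_3+\cdots$ of $\hT W$ of degree $-1$, with $m_k(W)\subset W^{\otimes k}$ and $m^2=0$. Following \cite{HL1}, it is a \emph{$C_\infty$-structure} if $m(W)\subset\hL W$. A \emph{pointed diffeomorphism} is a continuous automorphism $\phi$ of degree zero with $\phi(w)\equiv w$ modulo $F^2$ for $w\in W$. We call it \emph{Lie} if $\phi(W)\subset\hL W$. Diffeomorphisms act on structures by conjugation.

\section{Symplectic Forms and the Darboux Lemma}\label{sec_darboux}

In this section we express the inner product as a boundary and show how to bring its perturbations to a normal form.

A \emph{Frobenius algebra of degree $n$} is a unital graded commutative algebra $A=(V,m_2)$ with a functional $\epsilon$ on $V^n$ such that $\langle a,b\rangle:=\epsilon(ab)$ is nondegenerate. A structure \emph{on $A$} is one with this $m_2$. Let $z\in W$ be the element of degree $n-1$ given by $\epsilon$, and put
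\[ \omega:=m_2(z)\in W\otimes W. \]
This is the inner product, regarded as a graded skew-symmetric form on $\Sigma V$. By nondegeneracy, $\omega=\sum_ix_ix^i$ for two homogeneous bases $\{x_i\}$ and $\{x^i\}$ of $W$. By skew-symmetry, every derivation $\xi$ satisfies
\begin{equation}\label{contract}
\xi(\omega)=\sum_i[\xi(x_i),x^i].
\end{equation}

\begin{defi}
A structure $m$ on $A$ is \emph{symplectic} if $m(\omega)=0$. A diffeomorphism $\phi$ is a \emph{symplectomorphism} if $\phi(\omega)=\omega$.
\end{defi}

Evaluated on $a_0,\ldots,a_k$, the equation $m(\omega)=0$ is the usual identity
\[ \langle m_k(a_0,\ldots,a_{k-1}),a_k\rangle=\pm\langle a_0,m_k(a_1,\ldots,a_k)\rangle, \]
where $m_k$ also denotes the dual operation on $V$. So the definition agrees with that of \cite{HL1} when $\Q\subset\gf$.

When discussing units we assume that $1$ belongs to a basis of $V$. Then $W=\gf\tau\oplus\bW$, where $\tau$ is dual to $1$ and $\bW$ consists of the functionals vanishing on $1$. A structure is \emph{strictly unital} if $m_k(W)\subset\hT\bW$ for all $k\geq3$. A pointed diffeomorphism is \emph{unital} if $\phi(w)-w\in\hT\bW$ for all $w\in W$. Unital diffeomorphisms preserve strict unitality.

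We call $A$ \emph{connected} if $n\geq1$, $V^0=\gf$ and $V^{<0}=0$. In this case $\bW=U\oplus\gf z$, with $U$ in degrees $0,\ldots,n-2$. Every word of negative degree contains $\tau$, so every structure and every diffeomorphism descends to the quotient $\hT\bW$ obtained by setting $\tau=0$. We write $d$ for the differential induced by $m$, and $\bo\in U\otimes U$ for the image of $\omega$. The form $\bo$ is nondegenerate and satisfies \eqref{contract} with $U$ in place of $W$. Adjoining a unit identifies the minimal differentials and pointed diffeomorphisms of $\hT\bW$ with the strictly unital structures and unital diffeomorphisms.

\begin{lemma}\label{exact}
Let $m$ be a minimal $A_\infty$-structure on $A$.
\begin{enumerate}
\item[(i)] It is symplectic if and only if $\omega=m(z')$ for some $z'\in z+F^2$.
\item[(ii)] If $m$ is strictly unital, it is symplectic if and only if $m(z)=\omega$. For connected $A$ this means $dz=\bo$.
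\item[(iii)] Suppose that $A$ is connected and that a pointed diffeomorphism makes $m$ symplectic. Then $dz'=\psi(\bo)$ for some $z'\in z+F^2$ and some pointed diffeomorphism $\psi$ of $\hT\bW$, which is Lie if the given one is.
\end{enumerate}
\end{lemma}

\begin{proof}
The `if' parts follow from $m^2=0$. The complex $(F^1,m_2)$ is dual to the bar complex of a unital algebra, so it is acyclic. By induction on length, every $m$-cycle in $F^3$ is therefore the boundary of an element of $F^2$. Applying this to $\omega-m(z)$ proves (i). For (ii), put $a_0=1$ in the invariance identity to get $\epsilon\circ m_k=0$ for $k\geq3$. For (iii), apply (i) to the symplectic structure, transport the equation back to $m$, and set $\tau=0$.
\end{proof}

\begin{lemma}\label{darboux}
Let $\Theta\in\omega+F^3$ have degree $n-2$.
\begin{enumerate}
\item[(i)] Suppose that $\omega,\Theta\in\hL W$, and that $1/2\in\gf$ or $4\nmid n$. Then $\phi(\Theta)=\omega$ for some pointed Lie diffeomorphism $\phi$. If $\Theta-\omega\in\hL\bW$, then $\phi$ can be taken unital.
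\item[(ii)] If $\omega,\Theta\in[T,T]$, then $\phi(\Theta)=\omega$ for some pointed diffeomorphism $\phi$.
\end{enumerate}
The same holds for $\bo$ in $\hT U$.
\end{lemma}

\begin{proof}
Suppose that $\Theta\equiv\omega+\Theta_k$ modulo $F^{k+1}$, where $\Theta_k$ has length $k\geq3$. The square of an odd element has degree $2$ modulo $4$, so in case (i) $\Theta_k$ is a combination of Lie monomials. By \eqref{comb} and \eqref{contract}, $\Theta_k=\xi(\omega)$ for a derivation $\xi$ of degree zero whose values on $W$ are Lie elements of length $k-1$. The substitution $\phi_k(w):=w-\xi(w)$ takes $\Theta$ to a Lie element congruent to $\omega$ modulo $F^{k+1}$. The infinite composite of these substitutions converges, and it is the required $\phi$.

If $\Theta-\omega\in\hL\bW$, choose the basis $\{x^i\}$ to consist of $\tau$ and a basis of $\bW$. We may then take $\xi(W)\subset\hL\bW$. The element
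\[ \phi_k(\Theta)-\omega=-\Theta_k+\sum_i\xi(x_i)\xi(x^i)+\phi_k(\Theta-\omega) \]
lies in $\hT\bW\cap\hL W=\hL\bW$, so the induction continues with unital substitutions.

Case (ii) is proved in the same way. Indeed $[T,T]$ is preserved by diffeomorphisms, and its part of length $k$ is $[W^{\otimes(k-1)},W]$.
\end{proof}

\section{The Main Theorem: Symplectic $C_\infty$-structures without Denominators}\label{sec_main}

In this section we prove existence and uniqueness. The difficulty lies in uniqueness, since an exact vector field can no longer be exponentiated. We will use only vector fields supported on generators of at least about half the top degree, and integrate those in a free Lie algebra.

\begin{defi}
Let $\mathcal C_\infty(A)$ be the set of minimal $C_\infty$-structures on $A$ modulo pointed Lie diffeomorphisms. Let $\mathcal{SC}_\infty(A)$ be the set of symplectic ones modulo pointed Lie symplectomorphisms. Define $\mathcal{UC}_\infty(A)$ and $\mathcal{USC}_\infty(A)$ in the same way, using strictly unital structures and unital diffeomorphisms.

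For connected $A$, two unital isomorphisms $(\hL\bW,d)\to(\hL\bW,d')$ are \emph{homotopic} if they are the values at $t=0$ and $t=1$ of a continuous map of differential graded Lie algebras into $\hL\bW\hat\otimes\gf[t,dt]$.
\end{defi}

For the next two lemmas, assume that $1/2\in\gf$, that $A$ is connected of degree $n\geq2$, and that $d$ comes from a $C_\infty$-structure on $A$. Let $G$ be a graded free module of finite rank concentrated in degrees $\geq(n-1)/2$, and let $\delta G$ be a copy of $G$ with degrees lowered by one. On
\[ L':=\hL(\bW\oplus G\oplus\delta G) \]
let $\delta$ be the derivation which sends $g\in G$ to $\delta g$ and kills the other generators. Extend $d$ by zero to the new generators. Then $d+\delta$ is a differential. It preserves the closed span $J^j$ of the monomials with exactly $j$ letters from $G\oplus\delta G$.

\begin{lemma}\label{acyclic}
For $j\geq1$ the complex $J^j$ is exact in degrees $\leq n-2$, both for $\delta$ and for $d+\delta$.
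\end{lemma}

\begin{proof}
Since $\delta$ preserves length and $d$ increases it, we need only consider $\delta$. Its commutator with the derivation $\delta g\mapsto g$ is multiplication by $j$ on $J^j$. This settles the cases $j\leq2$.

For $j\geq3$, grade $J^j$ by the number $i$ of letters from $G$, which $\delta$ lowers by one. A monomial with $i=0$ is, up to sign, the boundary of the monomial in which one $\delta g$ is replaced by $g$. A monomial with $i\geq1$ has degree at least $3\lceil(n-1)/2\rceil-2$, which exceeds $n-2$ unless $n=3$.

It remains to treat $n=3$, in degree one and with $i=1$. Let $K_i$ be the span of the monomials with $i$ letters from $G_1$ and all other letters in $U_0\oplus\delta G_1$; subscripts on $G$ and $U$ denote degrees. We must show that $\delta$ is injective on $Q:=K_1/\delta K_2$. The bracket $\{c,c'\}:=[\delta c,c']$ is well defined on $Q$ and satisfies the Leibniz identity. It is skew-symmetric because $\delta[c,c']=[\delta c,c']+[\delta c',c]$. So $Q$ is a Lie algebra, on which $L(U_0)$ acts by derivations. The ungraded Lie algebra $L(U_0\oplus\delta G_1)$ is free, so there is a homomorphism $\chi$ from it to $Q\rtimes L(U_0)$ which fixes $U_0$ and sends $\delta g$ to $g$. Induction on length gives $\chi(\delta c)=c$ for each monomial $c$ of the form \eqref{comb} with $y_k\in G_1$. These monomials span $K_1$, so $\delta$ is injective on $Q$.
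\end{proof}

\begin{lemma}\label{move}
Suppose that $dz=\bo$, and let $f\in\hL\bW$ have degree $n-1$ and length $k\geq2$. There is a pointed Lie diffeomorphism $\psi$ commuting with $d$ such that
\[ \psi(w)\equiv w \bmod F^k\quad(w\in\bW),\qquad \psi(z)\equiv z+f\bmod F^{k+1}. \]
It is joined to the identity by a homotopy which is the identity modulo $F^{k-1}$.
\end{lemma}

\begin{proof}
Write $f$ as a combination of monomials \eqref{comb} in which $y_k$ has maximal degree. Then $y_1$ has degree at most $(n-1)/2$, and so lies in $U$. By \eqref{contract}, $f=\eta(\bo)$ for a derivation $\eta$ of degree one such that $\eta(z)=0$, the $\eta(x_i)$ have length $k-1$, and $\eta(x_i)=0$ unless $|x_i|+1\geq(n-1)/2$.

Let $G$ have a basis element $g_i$ of degree $|x_i|+1$ for each $i$ satisfying this inequality. Let $\eta'$ be the derivation of $L'$ sending $x_i$ to $g_i$ for these $i$ and killing the other generators. Put $\theta:=[d+\delta,\eta']$. This derivation commutes with $d+\delta$ and takes $\hL\bW$ into $J^1$.

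We construct a map of differential graded Lie algebras $\sigma:\hL\bW\to L'$ of the form
\[ \sigma(w)=w+\theta(w)+c(w),\qquad c(w)\in\prod_{j\geq2}J^j, \]
by induction on the degree of the generator $w$. Since $dw$ involves only generators of lower degree, the element $\sigma(dw)-dw-\theta(dw)$ is already defined. It is a cycle of degree at most $n-2$ in $\prod_{j\geq2}J^j$. By Lemma \ref{acyclic} it is a boundary there, and we let $c(w)$ bound it. For $w=z$ the quadratic part of this cycle lies in $[\delta G,\delta G]$. We may therefore take the quadratic part of $c(z)$ in $[G,\delta G]$.

Let $\pi:L'\to\hL\bW$ fix $\bW$ and send $g_i$ to $\eta(x_i)$ and $\delta g_i$ to $d\eta(x_i)$. Put $\psi:=\pi\sigma$. As $\pi(G)\subset F^{k-1}$ and $\pi(\delta G)\subset F^k$, we have $\pi\theta(w)\in F^k$, $\pi c(w)\in F^{2k-2}$ and $\pi c(z)\in F^{2k-1}$. Moreover $\pi\theta(z)=\eta(\bo)=f$. This proves both congruences. To obtain the homotopy, send $g_i$ to $t\eta(x_i)$ instead, and $\delta g_i$ to the differential of this element.
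\end{proof}

We can now prove the main result.

\begin{theorem}\label{main}
Let $A$ be a Frobenius algebra of degree $n$ over a commutative ring $\gf$.
\begin{enumerate}
\item[(i)] If $1/2\in\gf$ or $4\nmid n$, then the maps
\[ \mathcal{SC}_\infty(A)\to\mathcal C_\infty(A),\qquad \mathcal{USC}_\infty(A)\to\mathcal{UC}_\infty(A) \]
are surjective.
\item[(ii)] If $1/2\in\gf$ and $A$ is connected, then $\mathcal{USC}_\infty(A)\to\mathcal{UC}_\infty(A)$ is a bijection.
\item[(iii)] Under the assumptions of \textup{(ii)}, every pointed unital isomorphism between strictly unital symplectic $C_\infty$-structures on $A$ is homotopic to a unital symplectic one.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Apply Lemma \ref{darboux}(i) to $\Theta:=m(z)$, and put $m':=\phi m\phi^{-1}$. Then
\[ m'(\omega)=\phi m(\Theta)=\phi m^2(z)=0. \]
If $m$ is strictly unital, then $\Theta-\omega\in\hL\bW$. So $\phi$ may be taken unital, and $m'$ is then strictly unital.

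(iii) For $n=1$ we have $\hL\bW=\gf z$ and there is nothing to prove, so let $n\geq2$. Let $\phi$ be the isomorphism, with $\phi d=d'\phi$. By Lemma \ref{exact}(ii), $dz=d'z=\bo$. Suppose that $\phi(z)\equiv z-f$ modulo $F^{k+1}$, where $f$ has length $k\geq2$. Lemma \ref{move}, applied to $d'$, gives $\psi$ with $\psi\phi(z)\equiv z$ modulo $F^{k+1}$. Repeat this for $k=2,3,\ldots$. The composite of the diffeomorphisms converges, and so does the composite of the $\gf[t,dt]$-linear extensions of the homotopies. We obtain a unital isomorphism $\phi'$, homotopic to $\phi$, with $\phi'(z)=z$. It is symplectic because $\phi'(\omega)=\phi'm(z)=m'(z)=\omega$.

Part (ii) follows from (i) and (iii).
\end{proof}

\begin{rem}
If $1/2\in\gf$, the proof of (i) also applies to evenly graded ground rings, which are allowed in \cite{HL1}. In (ii), the map $\mathcal{USC}_\infty(A)\to\mathcal C_\infty(A)$ is injective too: any isomorphism becomes unital after setting $\tau=0$ and adjoining a unit again.
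\end{rem}

\section{Examples}\label{sec_examples}

In this section $\gf$ is a field of characteristic $p>0$. We show that the conclusions of Theorem \ref{main} fail without its hypotheses. In particular, the theorem of \cite{HL1} does not hold word for word in any positive characteristic.

\begin{example}[Existence fails for $p=2$]
Let $n=8$, and let $U$ have a basis $x,y,x',y'$ of degrees $1,2,5,4$. Put $dU=0$ and
\[ dz=[x,x']+[y,y']+[x,y]^2. \]
For degree reasons $dz'=dz$ whenever $z'\in z+F^2$. If this structure were Lie isomorphic to a symplectic one, Lemma \ref{exact}(iii) would make $[x,y]^2$ a combination of Lie monomials. But modulo $2$, every Lie monomial with two letters $x$ and two letters $y$ is a multiple of $xxyy+yyxx$, whereas $[x,y]^2$ contains the word $xyxy$.
\end{example}

\begin{example}[Uniqueness needs strict units]
Let $A=H^*(S^1)$ and $m=m_2$, so that $m\tau=\tau^2$ and $mz=[\tau,z]=\omega$. The cycle
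\[ \Theta:=m(z+z^p)=\omega-(\ad z)^p\tau \]
is a Lie element. Choose $\phi$ as in Lemma \ref{darboux}(i). Then $m':=\phi m\phi^{-1}$ is symplectic and isomorphic to $m$. If $m$ and $m'$ were equal in $\mathcal{SC}_\infty(A)$, some pointed Lie diffeomorphism $\psi$ would commute with $m$ and take $\omega$ to $\Theta$. However, the degree zero part of $\hL W$ is $\gf z$. Hence $\psi(z)=z$ and $\psi(\omega)=\omega\neq\Theta$.
\end{example}

\begin{example}[Uniqueness needs connectivity]
Let $A=H^*(S^1\sqcup S^1)$ and $m=m_2$. Thus $m\tau_i=\tau_i^2$ and $mz_i=[\tau_i,z_i]$ for $i=1,2$, and $z=z_1+z_2$. Make the unital substitution $z_1\mapsto z_1+[z_1,z_2]$, and then apply the proof of Theorem \ref{main}(i). This gives a strictly unital symplectic structure $m'$, and a unital isomorphism from $m'$ to $m$ which takes $\omega$ to $m(z+[z_1,z_2])$.

Suppose that $m$ and $m'$ were equal in $\mathcal{SC}_\infty(A)$. Then some pointed Lie diffeomorphism $\psi$ commuting with $m$ would satisfy $m\psi(z)=m(z+[z_1,z_2])$. The complex $F^1$ is acyclic and vanishes in degree one, so $\psi(z)=z+[z_1,z_2]$.

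Write the part of $\psi(z_1)$ that is linear in $z_1$ as $h(\ad z_2)z_1$. Write the part of $\psi(\tau_1)$ that is free of $z_1$ and $\tau_2$ as $k(\ad z_2)\tau_1$. Here $h$ and $k$ are power series with constant term $1$. In the equation $m\psi(z_1)=[\psi(\tau_1),\psi(z_1)]$, compare the terms containing one $z_1$ and one $\tau_1$:
\[ h(\ad z_2)[\tau_1,z_1]=[k(\ad z_2)\tau_1,h(\ad z_2)z_1]. \]
This says that $h(s+t)=k(s)h(t)$. Hence $k=h$ and $h(s)^p=h(ps)=1$, so $h=1$. Thus $\psi(z_1)$ has no quadratic term, and by symmetry neither has $\psi(z_2)$. This is a contradiction.
\end{example}

\begin{rem}
It matters that $C_\infty$-structures are defined by Lie elements. Asking only that the operations vanish on shuffles would allow $dz=[x,y]+x^p$, with $n=2$ and $p$ odd. Every $dz'$ then has nonzero image in $\gf[[x,y]]$, so by Lemma \ref{exact}(iii) there is no symplectic model.
\end{rem}

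\section{Symplectic $A_\infty$-algebras and Poincar\'e Duality Spaces}\label{sec_spaces}

In this section we construct symplectic models of mod $p$ cochain algebras. A \emph{Poincar\'e duality space} will be a finite complex satisfying Poincar\'e duality over $\Z$. We lift the fundamental class to the Tsygan bicomplex, and then control the failure of the rows of this bicomplex to be exact.

Let $d$ be a continuous differential on $\hT W$ with $d(W)\subset F^1$; a linear part $d_1$ is now allowed. On words of length $j$, let $\rho$ be the signed cyclic rotation and put $N:=1+\rho+\cdots+\rho^{j-1}$. The image of $1-\rho$ is $[T,T]$. The noncommutative $1$-forms modulo commutators are identified with $F^1$ by $d_{DR}w\cdot u\mapsto wu$, and the Lie derivative along $d$ becomes an operator $b$ on $F^1$. The periodic Tsygan bicomplex $CC$ has columns indexed by $c\in\Z$:
\[ \cdots\xrightarrow{1-\rho}\underset{c=-1}{(F^1,d)}\xrightarrow{\ N\ }\underset{c=0}{(F^1,b)}\xrightarrow{1-\rho}\underset{c=1}{(F^1,d)}\xrightarrow{\ N\ }\cdots \]
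See \cite[\S6]{HL1}; the identities which make it a bicomplex hold over $\Z$. It is natural for continuous maps of differential graded algebras preserving $F^1$, which act on the even columns as on $1$-forms.

An element of degree $j$ in column $c$ has total degree $j+1-c$. We totalise by products and write $\partial$ for the total differential. Let $CC^+$ be the subcomplex $c\geq0$, and let $\pr:CC^+\to(W,d_1)$ take the linear part of column zero. For a finite ordered simplicial complex $X$, write $CC^+(X)$ for this complex formed from the completed cobar construction of the simplicial chain coalgebra $C_*(X)$.

\begin{lemma}\label{lift}
Over any ground ring, $\pr:CC^+(X)\to C_*(X)$ is surjective on homology.
\end{lemma}

\begin{proof}
The complex $CC^+(\mathrm{pt})$ is concentrated in degrees $\leq0$. Its degree zero part is spanned by the cycle $\tau$, which projects to the class of the point. For a simplex $\Delta$, the map $CC^+(\Delta)\to CC^+(\mathrm{pt})$ is a quasi-isomorphism, as the complete filtrations by length and by columns show. The method of acyclic models therefore gives a natural chain map $C_*(X)\to CC^+(X)$ which is a section of $\pr$ in degree zero. By acyclic models again, its composite with $\pr$ is homotopic to the identity.
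\end{proof}

\begin{theorem}\label{range}
Let $M$ be an $(r-1)$-connected Poincar\'e duality space, $r\geq2$, of dimension $n\leq2p(r-1)+1$. Over any field of characteristic $p$, the cochain algebra of $M$ has a strictly unital symplectic minimal $A_\infty$-model.
\end{theorem}

\begin{proof}
It suffices to treat $\F_p$, and we may assume $n>0$. We begin over $\Z_{(p)}$. The reduced chain complex of $M$ is the sum of a contractible complex and a complex whose differential is divisible by $p$. Homotopy transfer to the second summand gives an algebra $(\hT\bW,d)$, with $\bW$ in degrees $r-1,\ldots,n-1$ and $d_1\equiv0$ modulo $p$. It also gives a map to this algebra from the cobar construction. Modulo $p$, and with a unit adjoined, $d$ is a minimal model of $C^*(M;\F_p)$. By Lemma \ref{lift} there is a cycle $\alpha\in CC^+$ of total degree $n$ with $\pr(\alpha)=z$.

Give $p^i$ times a word of length $j$ the \emph{weight} $i+j$. The vertical differentials raise weight. Let $Q$ be the quotient of the whole periodic bicomplex $CC$ by the terms of weight $\geq2p$. In each total degree it has only finitely many nonzero columns.

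\emph{The rows of $Q$.} In length $j<2p$, a row computes the Tate cohomology of the cyclic group of order $j$ with coefficients in $\bW^{\otimes j}/p^{2p-j}$. This vanishes for $j\neq p$. For $j=p$, the nonconstant words in a basis form free orbits and contribute nothing. If $w$ is a basis element, one of the operators $1-\rho$ and $N$ kills $w^p$, and the other multiplies it by $p$. So the homology of the rows is generated by
\begin{enumerate}
\item[(a)] the elements $w^p$, in the columns where the outgoing map kills $w^p$;
\item[(b)] the elements $p^{p-1}w^p$, in the other columns.
\end{enumerate}
Type (a) occurs in an odd column only when $p=2$.

\emph{Extension to total cycles.} An element of type (b) has weight $2p-1$, so it is already a total cycle in $Q$. For an element of type (a) in column $c$, consider first the free algebra on two letters $w$ and $v$, with differential $w\mapsto v$. The words of length $p$ with $i$ letters $v$, where $0<i<p$, form free orbits, so the corresponding rows are exact. We can therefore choose successively $\Phi_0=w^p,\Phi_1,\ldots,\Phi_{p-1}$, where $\Phi_i$ lies in column $c-i$ and has $i$ letters $v$, so that $\partial\sum\Phi_i$ is a multiple of $v^p$. Now substitute $dw$ for $v$. Since $dw$ has weight at least two, $v^p$ goes to zero in $Q$. We obtain a total cycle with $w^p$ in its highest column.

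Call these two kinds of total cycle \emph{special}. They have no linear terms. Consider the component in column $-1$ of a special cycle of total degree $n$; it has degree $n-2$. We claim that modulo $p$ it vanishes, or else $p=2$ and it is $w^2$. This is clear for type (b), and for type (a) with $c\leq-1$. In the remaining case it is a combination of products of $p$ factors $w$ or $dw$, at least one of which is $dw$. If $dw\not\equiv0$ modulo $p$, then $dw$ contains a word of length at least two, and so $|w|>|dw|\geq2(r-1)$. This gives $n-2\geq2p(r-1)$, contrary to hypothesis. The claim follows.

\emph{Conclusion.} The highest nonzero component of a total cycle is a horizontal cycle. So we may clear the columns of $\alpha$ one at a time, from the top, to obtain in $Q$
\[ \alpha=\partial e+(\text{a combination of special cycles})+(\text{terms in columns}\leq-2). \]
Reduce modulo $p$, and let $z'$ represent the component of $e$ in column $-1$. The linear part of column zero shows that $z'\in z+F^2$. In column $-1$ the component of $\alpha$ is zero, and there are no words of degree $n-2$ and length $\geq2p$. By the claim, $dz'-\bo$ therefore lies in $F^3\cap[T,T]$.

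For degree reasons $z'-z$ and $dz'$ lie in $\hT U$. Take $z'$ as a new generator in place of $z$. If $p$ is odd, then $\bo\in[T,T]$, and Lemma \ref{darboux}(ii) gives a change of the generators $U$ after which $dz'=\bo$. If $p=2$, there are no words of degree $n-2$ and length $\geq4$, so the first substitution in the proof of that lemma already achieves this. Now adjoin a unit and apply Lemma \ref{exact}(ii).
\end{proof}

\begin{cor}\label{miller}
Let $r\geq2$. The cochain algebra of an $(r-1)$-connected Poincar\'e duality space of dimension $n\leq4r-2$ is formal, as an associative algebra, over every field of odd characteristic. In characteristic two this holds for $n\leq4r-3$.
\end{cor}

\begin{proof}
Theorem \ref{range} applies in both cases. In its model, suppose that $\langle m_k(a_1,\ldots,a_k),a_0\rangle\neq0$ with $k\geq3$. By invariance and strict unitality, every $a_i$ has degree at least $r$. Hence $n\geq(k+1)r+2-k\geq4r-1$.
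\end{proof}

\section{A Manifold without a Symplectic Model}\label{sec_counter}

In this section we show that the bound $2p+1$ for simply-connected spaces cannot be improved. We construct a space with a homology class that is detected by a trace, and then represent this class by a manifold.

We use the standard properties of free models of the algebra of chains on a loop space \cite{AH}, \cite{Ad}. A simply-connected space has such a model, obtained by homotopy transfer from its cobar construction. A map of spaces induces a map of models, whose linear part induces the map on homology. The model of a wedge is the free product of the models, and homotopy pushouts of simply-connected spaces give homotopy pushouts of algebras.

Choose an integral quadratic form $q(u,v)$ which is monic in $u$ and irreducible modulo $p$. Let $Y$ be the homotopy fibre of
\[ q:\CP^\infty\times\CP^\infty\to K(\Z,4). \]
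Its rational cohomology is $\Q[u,v]/(q)$.

\begin{lemma}\label{homology}
In degrees $\leq2p+1$, the homology $H_*(Y;\Z_{(p)})$ is free and concentrated in even degrees, and $H^*(Y;\Z_{(p)})=\Z_{(p)}[u,v]/(q)$.
\end{lemma}

\begin{proof}
In these degrees $H^*(K(\Z,3);\F_p)$ has the basis $1,\iota,\mathcal P^1\iota$, where $\mathcal P^1$ means $Sq^2$ if $p=2$. In the Serre spectral sequence of $K(\Z,3)\to Y\to(\CP^\infty)^2$, the last two classes transgress to $q$ and $\mathcal P^1q$. Write $q=(u-\mu v)(u-\mu^pv)$ with $\mu\in\F_{p^2}\setminus\F_p$. On $\F_p[u,v]$ the operation $\mathcal P^1$ is the derivation $u\mapsto u^p$, $v\mapsto v^p$. So $(\mathcal P^1q)(\mu,1)=-(\mu^p-\mu)^2\neq0$, and $q$ does not divide $\mathcal P^1q$. Hence $H^*(Y;\F_p)=\F_p[u,v]/(q)$ in degrees $\leq2p+1$. The lemma follows by universal coefficients.
\end{proof}

Let $\Lambda$ be obtained from $\Z_{(p)}$ by adjoining a root of $q(u,1)$. It is a discrete valuation ring with residue field $\F_{p^2}$. After a linear change of variables over $\Lambda$ we may assume that $q=uv$. By Lemma \ref{homology}, $C_*(\Omega Y;\Lambda)$ has a free model $\A(Y)$ whose generators of degree $\leq2p$ are elements $u_j,v_j$ of degree $2j-1$, dual to $u^j,v^j$, for $1\leq j\leq p$. We have
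\[ du_j\equiv\sum_{0<i<j}u_iu_{j-i},\qquad dv_j\equiv\sum_{0<i<j}v_iv_{j-i}\pmod{F^3}. \]

Let $b_j\in\A(Y)$ be a cycle representing the image of the standard generator of $H_{2j}(\CP^\infty)$ under the loop map $\CP^\infty=\Omega K(\Z,3)\to\Omega Y$, with $b_0=1$. In homology $j!\,b_j=b_1^j$. Put
\[ D:=\Lambda\langle x,y\rangle/(x^2,y^2),\qquad |x|=|y|=1,\qquad a:=xy+yx. \]
The element $a$ is central, and $D$ is free over $\Lambda[a]$ with basis $1,x,y,xy$.

\begin{lemma}\label{toD}
There is a map of graded algebras $\phi:\A(Y)\to D$ such that $\phi(dw)=0$ for all generators $w$ of degree $\leq2p$, and $\phi(b_j)=a^j/j!$ for $j<p$.
\end{lemma}

\begin{proof}
Send $u_1$ to $x$, $v_1$ to $y$, and, to begin with, all other generators to zero. Then $\phi(du_2)=\phi(dv_2)=0$. Suppose that $3\leq j\leq p$ and that $\phi(du_i)=\phi(dv_i)=0$ for $i<j$.

There is a linear combination $w$ of generators of degree $2j+1$ such that the terms of $dw$ involving $u_j$ or $v_j$ are a nonzero multiple of $u_1u_j+u_ju_1$. For $j<p$ take $w=u_{j+1}$. For $j=p$ take a multiple of the rational homology class dual to $u^{p+1}$. Apply $\phi$ to the equation $d^2w=0$. Since $D$ is torsion-free, we find that $\phi(du_j)$ commutes with $x$.

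The elements of $D$ of degree $2j-2$ which commute with $x$ are the multiples of $(xy)^{j-1}+(yx)^{j-1}=a^{j-1}$. Adding a multiple of $ya^{j-2}$ to $\phi(u_{j-1})$ changes $\phi(du_j)$ by the same multiple of $a^{j-1}$. It does not affect $\phi(dv_j)$ or the earlier equations. So we can arrange that $\phi(du_j)=0$, and symmetrically that $\phi(dv_j)=0$.

The resulting map is well defined on homology in degrees $<2p$. The classes in $H_1(\Omega Y;\Z)$ are spherical, so their commutators are Hurewicz images of Samelson products in $\pi_2(\Omega Y)=\Z$. Therefore $[u_1,v_1]=\kappa b_1$ in homology, for some $\kappa\in\Lambda$. As $\kappa\phi(b_1)=a$ is not divisible by $p$, the scalar $\kappa$ is a unit. After rescaling $y$ we have $\phi(b_1)=a$, and hence $\phi(b_j)=a^j/j!$ for $j<p$.
\end{proof}

Let $\gamma:\Sigma\CP^p\to Y$ be adjoint to $\CP^p\subset\CP^\infty\to\Omega Y$. Let $X$ be the mapping cone of the sum
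\[ \gamma^{(1)}+\gamma^{(2)}+\gamma^{(3)}:\Sigma\CP^p\to Y\vee Y\vee Y \]
of its three copies. By the Bott--Samelson theorem, $\Sigma\CP^p$ has as a model the tensor algebra on $\widetilde H_*(\CP^p)$ with zero differential. The adjoint of a sum is the pointwise product of the adjoints. Consequently, a model $\A(X)$ is obtained from the free product of three copies of $\A(Y)$ by adjoining generators $\zeta_1,\ldots,\zeta_p$, with $|\zeta_j|=2j+1$ and
\begin{equation}\label{zeta}
d\zeta_j=\sum_{j_1+j_2+j_3=j}b^{(1)}_{j_1}b^{(2)}_{j_2}b^{(3)}_{j_3}.
\end{equation}
From now on we extend scalars to a field $\gf$ containing $\F_{p^2}$.

\begin{lemma}\label{detect}
If $e\in\A(X)$ has degree $2p+1$ and $de$ is a sum of commutators, then the coefficient of $\zeta_p$ in $e$ is zero.
\end{lemma}

\begin{proof}
Let $B:=\gf[s,t]$ with $|s|=|t|=2$, and put $a_1:=s$, $a_2:=t$ and $a_3:=-s-t$. Let $\lambda:B\to\gf$ take the coefficient of $s^{p-1}t$. It vanishes on each subalgebra $\gf[a_i]$, because the characteristic is $p$.

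Let $\Pi$ be the algebra obtained from $B$ by amalgamating three copies $D_1,D_2,D_3$ of $D$, with the element $a\in D_i$ identified with $a_i$. The subalgebra $\gf[a_i]$ is a bimodule summand of both $B$ and $D_i$. Three applications of Lemma \ref{amalgam} therefore extend $\lambda$ to a trace on $\Pi$ which vanishes on every $D_i$.

Define $\phi:\A(X)\to\Pi$ by Lemma \ref{toD} on the three copies of $\A(Y)$, and put $\phi(\zeta_j)=0$. For $j<p$, equation \eqref{zeta} gives $\phi(d\zeta_j)=(a_1+a_2+a_3)^j/j!=0$. So $\phi d$ kills all generators of degree $\leq2p$, and hence all decomposable elements of degree $2p+1$. It takes a generator of degree $2p+1$ of the $i$th copy of $\A(Y)$ into $D_i$, where $\lambda$ vanishes.

Finally, the three terms $b_p^{(i)}$ of $d\zeta_p$ are also killed by $\lambda\phi$. The other terms map to the reduction of the polynomial
\[ \frac1{p!}\Bigl((a_1+a_2+a_3)^p-a_1^p-a_2^p-a_3^p\Bigr)\in\Z_{(p)}[s,t], \]
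in which $s^{p-1}t$ has the coefficient $\pm1/(p-1)!$. Thus $\lambda\phi(de)$ is a nonzero constant times the coefficient of $\zeta_p$ in $e$. On the other hand $\lambda\phi(de)=0$, because $\lambda$ is a trace.
\end{proof}

\begin{theorem}\label{counter}
For every prime $p$ there is a closed simply-connected smooth manifold $M$ of dimension $2p+2$ whose cochain algebra has no symplectic minimal $A_\infty$-model over any field of characteristic $p$. In particular, it is not formal over such a field.
\end{theorem}

\begin{proof}
By Lemma \ref{homology}, $H_{2p+1}(Y;\Z)$ is finite of order prime to $p$. So there is a class $h\in H_{2p+2}(X;\Z)$ whose boundary in $H_{2p+1}(\Sigma\CP^p)=\Z$ is prime to $p$. The same lemma shows that $H_j(X;\Z_{(p)})=0$ for odd $j\leq2p+1$. The complex bordism ring is free and evenly graded, so $h$ survives in the $p$-local Atiyah--Hirzebruch spectral sequence. After multiplying $h$ by an integer prime to $p$, we may thus represent it by a map $M\to X$ from a closed oriented manifold. Since $X$ is simply-connected and $2p+2\geq6$, surgery on points and circles makes $M$ simply-connected without changing $h$.

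Suppose that $M$ has a symplectic minimal model over $\gf$. By extending scalars we may assume that $\F_{p^2}\subset\gf$. As $M$ is connected, the inner product is a multiple of the Poincar\'e form. Let $(T\bW,d)$ be the minimal free model of $C_*(\Omega M;\gf)$; it is the reduced form of the strictly unital minimal model of the cochain algebra. By Lemma \ref{exact}(iii), $dz'=\psi(\bo)$ for some $z'\in z+F^2$ and some automorphism $\psi$.

The form $\bo$ is a sum of commutators. This is clear for odd $p$. For $p=2$ it holds because $c^2=Sq^1Sq^2c=0$ for all $c\in H^3(M;\F_2)$, the manifold being orientable of dimension six. So $dz'$ is a sum of commutators.

Let $e$ be the image of $z'$ under the map $T\bW\to\A(X)$ induced by $M\to X$. Then $de$ is a sum of commutators. The linear part of $e$ represents $h$, so the coefficient of $\zeta_p$ in $e$ is nonzero. This contradicts Lemma \ref{detect}. The last assertion holds because $m=m_2$ is symplectic.
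\end{proof}

\begin{rem}
For $p=2$ we obtain a simply-connected $6$-manifold which is not formal over $\F_2$. So the exception in Corollary \ref{miller} is necessary for $r=2$.
\end{rem}

\begin{rem}
For a closed oriented surface, $dU=0$ for degree reasons. By Lemma \ref{exact}(iii), a surface therefore has a symplectic minimal model exactly when it is formal. The result of \cite{X} thus shows that without simple connectivity the first failure occurs already in dimension two.
\end{rem}

\appendix
\section{Traces on Amalgamated Products}\label{app}

Here we prove the lemma used in section \ref{sec_counter}. The argument is the usual one by cyclic reduction of words. A \emph{trace} on a graded algebra is a linear functional which vanishes on graded commutators.

\begin{lemma}\label{amalgam}
Let $B$ and $D$ be graded algebras with a common evenly graded subalgebra $C$. Suppose that $B=C\oplus B'$ and $D=C\oplus D'$ as $C$-bimodules. Then $B$ is a $B$-bimodule summand of $B*_CD$. Any trace $\lambda$ on $B$ which vanishes on $C$ extends to a trace on $B*_CD$ which vanishes on $D$.
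\end{lemma}

\begin{proof}
Let $S$ be the direct sum of $C$ and of all alternating tensor products over $C$ of $B'$ and $D'$. It is obtained by applying $B\otimes_C-$ to the span of the words not beginning in $B'$, so it is a left $B$-module. It is a left $D$-module for the same reason, and hence a module over $B*_CD$. Evaluation at $1$ is inverse to the natural surjection $S\to B*_CD$, so we may identify the two. The words containing a letter from $D'$ span a $B$-bimodule complement to $B$.

Write $E$ for the projections of $B$ and $D$ onto $C$, and suppress Koszul signs. Let $\lambda$ vanish on $D$ and on alternating words of even length. On words of odd length at least three, define it recursively by
\[ \lambda(u_1wu_2):=\lambda(E(u_2u_1)w), \]
where $u_1$ and $u_2$ are the first and last letters. Induction on length shows simultaneously that this is well defined and that $\lambda(cw)=\lambda(wc)$ for $c\in C$.

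It remains to check that $\lambda(uw)=\lambda(wu)$ for a letter $u$ and an alternating word $w$. We take $u\in B'$; the case $u\in D'$ is the same. If $w\in B$, this is the hypothesis. Otherwise there is a word $w'$ beginning and ending in $D'$, and there are letters $u_1,u_2\in B'$, such that one of the following holds.
\begin{enumerate}
\item[(a)] $w=w'$. Both sides are zero.
\item[(b)] $w=u_1w'$. Both sides equal $\lambda(E(uu_1)w')$.
\item[(c)] $w=w'u_2$. Both sides equal $\lambda(E(u_2u)w')$.
\item[(d)] $w=u_1w'u_2$. Both sides equal $\lambda(E(u_2uu_1)w')$.
\end{enumerate}
In (d) we have used that $E$ vanishes on $CB'$ and on $B'C$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Ad} J. F. Adams, \emph{On the cobar construction}, Proc. Nat. Acad. Sci. U.S.A. 42 (1956), 409--412.
\bibitem{AH} J. F. Adams, P. J. Hilton, \emph{On the chain algebra of a loop space}, Comment. Math. Helv. 30 (1956), 305--330.
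\bibitem{An} D. Anick, \emph{Hopf algebras up to homotopy}, J. Amer. Math. Soc. 2 (1989), 417--453.
\bibitem{Au} M. Aubry, \emph{Homotopy theory and models}, DMV Seminar 24, Birkh\"auser, 1995.
\bibitem{E} C. Emprin, \emph{Obstruction sequences to homotopy equivalences}, arXiv:2509.17895.
\bibitem{Ha} P. H\'ajek, \emph{Uniqueness of differential Poincar\'e duality models}, arXiv:2609.14221.
\bibitem{HL1} A. Hamilton, A. Lazarev, \emph{Homotopy algebras and noncommutative geometry}, arXiv:math/0410621.
\bibitem{HL2} A. Hamilton, A. Lazarev, \emph{Symplectic $C_\infty$-algebras}, arXiv:0707.3951.
\bibitem{K} M. Kontsevich, \emph{Feynman diagrams and low-dimensional topology}, First European Congress of Mathematics, Vol. II, Birkh\"auser, 1994, 97--121.
\bibitem{KS} M. Kontsevich, Y. Soibelman, \emph{Notes on $A_\infty$-algebras, $A_\infty$-categories and non-commutative geometry}, arXiv:math/0606241.
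\bibitem{La} J. Labute, \emph{Classification of Demushkin groups}, Canad. J. Math. 19 (1967), 106--132.
\bibitem{LS} P. Lambrechts, D. Stanley, \emph{Poincar\'e duality and commutative differential graded algebras}, arXiv:math/0701309.
\bibitem{MSZ} A. Milivojevi\'c, J. Stelzig, L. Zoller, \emph{Poincar\'e dualization and Massey products}, arXiv:2203.15098.
\bibitem{Mi} T. J. Miller, \emph{On the formality of $(k-1)$-connected compact manifolds of dimension less than or equal to $4k-2$}, Illinois J. Math. 23 (1979), 253--258.
\bibitem{Sch} T. Schedler, \emph{Zeroth Hochschild homology of preprojective algebras over the integers}, arXiv:0704.3278.
\bibitem{St} J. Stasheff, \emph{Rational Poincar\'e duality spaces}, Illinois J. Math. 27 (1983), 104--109.
\bibitem{VdB} M. Van den Bergh, \emph{Calabi--Yau algebras and superpotentials}, arXiv:1008.0599.
\bibitem{X} \emph{On the completed group algebra and formality for pro-$p$ groups}, preprint, arXiv:2612.15091.
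\end{thebibliography}
\end{document}
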